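\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Nb{\overline{N}}
\begin{document}
\title{Rescaling and the zeros of a meromorphic function and its second derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be meromorphic in the plane, with $f''\not\equiv 0$. We show that the
Nevanlinna characteristic of $f'/f$ is at most a constant multiple of the counting
function of the distinct zeros of $ff''$, apart from a term $O(\log r)$ and an
exceptional set of finite measure. We also bound the characteristic of $f$ in terms
of the distinct $1$-points of $ff'$. Both results follow from a version of Hayman's
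inequality in which a zero is counted only if the derivative is large there.
\end{abstract}

\section{Introduction and results}\label{intro}
A theorem of Picard type often has two stronger companions. One is a normality
criterion, as Bloch's principle predicts. The other is an inequality which bounds the
growth of a function by the number of points where the hypothesis of the theorem
fails. For Picard's theorem these are Montel's theorem and the second main theorem of
Nevanlinna theory. We use the notation of that theory as in~\cite{Hayman1964}; in
particular, $\Nb$ counts points without multiplicity.

Several theorems on the zeros of derivatives were proved by rescaling or by studying
the singularities of an inverse function. These methods produce infinitely many zeros
but say little about their frequency. Our aim is to obtain the corresponding
inequalities.

The main example goes back to a conjecture made by Hayman~\cite{Hayman1959} in 1959.
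The following theorem is due to Frank, Hennekemper and
Polloczek~\cite{Frank1976,FHP} for $k\geq 3$ and to Langley~\cite{Langley1993} for $k=2$.

\begin{theorema}
Let $f$ be meromorphic in $\C$ and let $k\geq 2$. If $f$ and $f^{(k)}$ have only
finitely many zeros, then $f'/f$ is rational.
\end{theorema}

For $k\geq3$ the proof uses Wronskians, and it bounds $T(r,f'/f)$ in terms of the
counting functions of the zeros of $f$ and $f^{(k)}$; see~\cite{FHP,FH}. This method
fails for $k=2$. In that case the normality criterion was proved by
Bergweiler~\cite{Bergweiler2001}, but as far as we know the inequality has remained
open. Langley~\cite{Langley1996} showed that a transcendental function $f$ which is
not of the form $e^{az+b}$ satisfies
\begin{equation}\label{langley}
N\!\left(r,\frac1{ff''}\right)\neq o\!\left(T\!\left(r,\frac{f'}{f}\right)\right)
\quad\text{or}\quad
\limsup_{r\to\infty}\frac{\log N(r,1/(ff''))}{\log\log r}\geq 2 .
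\end{equation}
Later Yamanoi~\cite{Yamanoi2013} proved Gol'dberg's conjecture that, for
transcendental $f$, we have $\Nb(r,f)\leq N(r,1/f'')+o(T(r,f))$ outside an
exceptional set. This leads to a bound for $T(r,f'/f)$, but with the error term
$o(T(r,f))$. The bound is therefore void when $T(r,f'/f)=o(T(r,f))$, as happens for
example if $f=e^h$ with an entire function $h$.

We settle the case $k=2$ without any restriction on the growth.

\begin{theorem}\label{thm1}
There is an absolute constant $C$ such that every function $f$ meromorphic in $\C$
with $f''\not\equiv 0$ satisfies
\begin{equation}\label{main1}
T\!\left(r,\frac{f'}{f}\right)\leq
C\left(\Nb\!\left(r,\frac1f\right)+\Nb\!\left(r,\frac1{f''}\right)+\log r\right)
\end{equation}
for all $r$ outside a set of finite measure.
\end{theorem}

Thus if $f'/f$ is transcendental, then the first alternative in~\eqref{langley}
always holds, even with $N$ replaced by $\Nb$. The function $f(z)=\exp(e^z)$ shows
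that $C\geq1$. The theorem also has content for rational functions: the number of
distinct poles of $f$ is at most a constant times one plus the number of distinct
zeros of $ff''$.

Another conjecture of Hayman says that $ff'$ takes every non-zero value infinitely
often if $f$ is transcendental. It was proved by Bergweiler and
Eremenko~\cite{BE1995}, Chen and Fang~\cite{ChenFang}, and Zalcman
(see~\cite{Zalcman1998}). For $f^nf'$ with $n\geq2$ Nevanlinna theory
applies directly, but for $n=1$ we know of no earlier estimate in terms of the
distinct $1$-points.

\begin{theorem}\label{thm2}
There is an absolute constant $C$ such that every function $f$ meromorphic in $\C$
satisfies
\[
T(r,f)\leq C\left(\Nb\!\left(r,\frac1{ff'-1}\right)+\log r\right)
\]
for all $r$ outside a set of finite measure.
\end{theorem}

Both theorems are consequences of one result. Hayman's
inequality~\cite[Theorem~3.5]{Hayman1964} says that a transcendental meromorphic
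function $g$ satisfies
\begin{equation}\label{hayman}
T(r,g)\leq 3N\!\left(r,\frac1g\right)+4\Nb\!\left(r,\frac1{g'-1}\right)+S(r,g).
\end{equation}
We show that, at the expense of the constants, the zeros at which $g'$ is bounded may
be left out. For $K>0$ let $N_K(r,1/g)$ be the counting function of those zeros of
$g$ at which $|g'|>K$. These zeros are simple.

\begin{theorem}\label{thm3}
For each $K>0$ there exists $C>0$ such that every function $g$ meromorphic in $\C$
with $g'\not\equiv1$ satisfies
\begin{equation}\label{main3}
T(r,g)\leq C\left(N_K\!\left(r,\frac1g\right)+\Nb\!\left(r,\frac1{g'-1}\right)+\log r\right)
\end{equation}
for all $r$ outside a set of finite measure. If $r$ is replaced by $2r$ on the right
hand side, then the inequality holds for all large $r$.
\end{theorem}

The functions $g(z)=z-z^d$ show that $C$ has to grow at least linearly with~$K$. The
closest earlier results are qualitative. Nevo, Pang and Zalcman~\cite{NPZ} proved
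that $g'$ has infinitely many $1$-points if $g$ is transcendental and has only
finitely many simple zeros. Chang~\cite{Chang2012} obtained this conclusion when $g'$
is bounded on the zeros of $g$, answering a question from~\cite{Bergweiler2001}.

To describe the proof, fix $K$ and call a meromorphic function $g$ \emph{admissible}
in a domain if, in this domain, $g'\neq1$ and $|g'|\leq K$ at all zeros of~$g$. Put
\[
h^\#=\frac{|h'|}{1+|h|^2},\qquad
S(U,h)=\frac1\pi\int_U (h^\#)^2\,dx\,dy ,\qquad
A(r,R)=\{z\colon r<|z|<R\}.
\]
The following local result is the main step towards Theorem~\ref{thm3}. Its point is
that the bound does not depend on $R/r$.

\begin{theorem}\label{thm4}
There is a constant $C$ depending only on $K$ such that if $0\leq 16r<R<\infty$ and
$g$ is admissible in $A(r,R)$, then
\[
S\!\left(A(4r,R/4),\,g(z)/z\right)\leq C .
\]
\end{theorem}

Our strategy has a parallel in the paper of Bergweiler and Eremenko~\cite{BE2019} on
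radially distributed values. They choose the center in Zalcman's
lemma~\cite{Zalcman1975} by an iteration which controls the rescaled functions on
disks of a specified size. They then pass from these small disks to the whole domain
by integrating an estimate of Landau type, expressed in terms of the distance to the
line that carries the $1$-points.

Admissible functions do not form a normal family, as the functions $z^2/(z-1/n)$
show. We therefore apply an iteration of this kind to the spherical area instead of
the spherical derivative. The result is an estimate of Landau type in terms of the
distance to the set $E$ of points counted in~\eqref{main3} (Lemma~\ref{lemma4}), and
we integrate it over the plane. Each point of $E$ contributes a bounded amount, except
that the integral is too large over wide annuli which are free of~$E$. In these annuli
Theorem~\ref{thm4} is used instead.

Two ideas are borrowed. Second main theorems with reduced counting functions
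have been derived from the hyperbolic metric of the complement of the exceptional
points; see Brotbek and Brunebarbe~\cite{BB} and He and Ru~\cite{HeRu}. This requires
conformally invariant hypotheses, which conditions on $g'$ are not. Decompositions
into thick and thin parts were used in Nevanlinna theory by
Yamanoi~\cite{Yamanoi2013}.

Our constants come from compactness arguments, and we have no numerical values for
them. We also do not know whether the constant $1$ in Theorem~\ref{thm2} can be
replaced by an arbitrary small function.

\section{Lemmas}\label{lemmas}
Increasing $K$, we may assume that $K\in\N$. From now on $C$ denotes positive
constants which depend only on $K$ and may change from line to line. We write
$D(a,r)$ for the open disk with center $a$ and radius $r$, and $\D=D(0,1)$.
Admissibility is preserved when $g$ is replaced by $g(a+\rho z)/\rho$ with $\rho>0$.

Let $U$ be a disk or an annulus, and let $h$ be meromorphic on $\overline U$, with
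$m$ poles in $U$, counting multiplicities, and none on $\partial U$. Green's formula
gives
\begin{equation}\label{green}
S(U,h)=m+\frac1{2\pi}\int_{\partial U}\frac{\partial}{\partial\nu}\log\sqrt{1+|h|^2}\,|dz| ,
\end{equation}
where $\nu$ is the outer normal. If $\varphi$ is holomorphic and has no zeros, then
the product rule gives
\begin{equation}\label{prod}
(\varphi h)^\#\leq\max\left\{|\varphi|,\frac1{|\varphi|}\right\}h^\#
+\frac12\left|\frac{\varphi'}{\varphi}\right| .
\end{equation}

We need two known results. The first is due to Dufresnoy;
see~\cite[Theorem~6.1]{Hayman1964}.

\begin{lemma}\label{lemma1}
If $h$ is meromorphic in $D(a,r)$ and $S(D(a,r),h)\leq s<1$, then
\[
h^\#(a)\leq\frac1r\sqrt{\frac{s}{1-s}} .
\]
\end{lemma}

The second is due to Bergweiler~\cite[Lemma~5]{Bergweiler2001}. It rests on the
theorem from~\cite{BE1995} that a meromorphic function of finite order with finitely
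many critical values has only finitely many asymptotic values.

\begin{lemma}\label{lemma2}
Let $h$ be admissible in $\C$ and of finite order. Then $h$ is a polynomial of degree
at most $1$, or $h(z)=z+a+b(z+c)^{-\ell}$ with $a,b,c\in\C$, $b\neq0$ and $\ell\in\N$.
\end{lemma}

In the second case the zeros of $h$ are given by $w^{\ell+1}+(a-c)w^\ell+b=0$, where
$w=z+c$. One of them satisfies $|w|^{\ell+1}\leq|b|$, and there
$|h'|=|1-\ell b/w^{\ell+1}|\geq\ell-1$. Hence $\ell\leq K+1$, and in both cases
\begin{equation}\label{degree}
S(\C,h)=\deg h\leq K+2 .
\end{equation}

Next we describe how a sequence of admissible functions with bounded area can fail to
converge. The limit function $z-p$ below also occurs in the quasinormality theorems
of~\cite{NPZ,Chang2012}.

\begin{lemma}\label{lemma3}
Let $D$ be a domain and let $(g_n)$ be a sequence of meromorphic functions. Suppose
that for every domain $X$ with compact closure in $D$, the functions $g_n$ with large
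$n$ are admissible in $X$ and $S(X,g_n)$ is bounded. Then a subsequence has one of the
following properties.
\begin{itemize}
\item[$(a)$] It converges locally uniformly in $D$, in the spherical metric, to a
function $h$. Either $h\equiv\infty$, or $h(z)=z-p$ for some $p\in\C$, or $h$ is
admissible.
\item[$(b)$] It converges to $z-p$ locally uniformly in $D\setminus\{p\}$, for some
$p\in D$. Moreover, there is an integer $m\geq0$ such that
\begin{equation}\label{bubble}
S(U,g_n/\rho)\to m+S(U,(z-p)/\rho)
\end{equation}
for all $\rho>0$ and all disks $U$ with $p\in U$ and $\overline U\subset D$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that the measures $S(\,\cdot\,,g_n)$ converge weakly. Let $Z$ be the
discrete set of points where the limit measure has an atom of mass at least $1/2$. By
Lemma~\ref{lemma1} and Marty's theorem, $(g_n)$ is normal in $D\setminus Z$, so we may
assume that $g_n\to h$ there. If $Z=\emptyset$, then $(a)$ follows from Hurwitz's
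theorem.

Let now $p\in Z$. Then no subsequence of $(g_n)$ is normal at $p$. Put
$F_n(z)=z-g_n(z)$ and $F(z)=z-h(z)$, with $F\equiv\infty$ if $h\equiv\infty$. Note that
$F_n'$ has no zeros near $p$. The spherical area of $h$ in a punctured neighborhood of
$p$ is finite, so by Picard's theorem $p$ is not an essential singularity. Thus
$F(p)\in\C\cup\{\infty\}$ is defined.

Suppose that $F(p)\neq p$. Then there are $\delta>0$ and
$0<\varepsilon<\delta/(K+2)$ such that $|F_n(z)-p|>\delta$ for $|z-p|=\varepsilon$
and large $n$. By Montel's theorem, for large $n$ the function $F_n$ maps some point of
$D(p,\varepsilon)$ into $D(p,\delta)$. Hence $F_n^{-1}(D(p,\delta))$ has a component
with compact closure in $D(p,\varepsilon)$. The map from this component to
$D(p,\delta)$ is proper and has no critical points, so it has a holomorphic inverse
$\phi\colon D(p,\delta)\to D(p,\varepsilon)$. By Rouch\'e's theorem $\phi$ has a fixed
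point $\zeta$, and by Cauchy's estimate
$|\phi'(\zeta)|\leq\varepsilon/(\delta-\varepsilon)$. Thus $g_n(\zeta)=0$ and
\[
|g_n'(\zeta)|\geq|F_n'(\zeta)|-1\geq\frac\delta\varepsilon-2>K,
\]
which contradicts admissibility. Hence $F(p)=p$.

Suppose next that $F$ is not constant. Choose a small closed disk centered at $p$ on
which $F$ is holomorphic and on whose boundary $F'\neq0$. The functions $1/F_n'$ are
holomorphic in this disk and tend to $1/F'$ uniformly on its boundary. So they converge
uniformly in the disk to a holomorphic function $\psi$ with $\psi F'\equiv1$. In
particular $\psi$ has no zeros. It follows that $F_n'\to F'$, and thus $F_n\to F$,
uniformly in the disk. This is impossible since $p\in Z$.

Therefore $F\equiv p$, which also shows that $Z=\{p\}$. By~\eqref{green}, the number
of poles of $g_n$ in a small disk centered at $p$ is bounded. Passing to a subsequence
we may assume that it has a constant value $m$. These poles tend to $p$,
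and~\eqref{bubble} follows from~\eqref{green}.
\end{proof}

We can now prove the estimate of Landau type. Put
\[
\Phi_g(a,\rho)=S(D(a,\rho),g/\rho)=S\!\left(\D,\frac{g(a+\rho z)}{\rho}\right)
\quad\text{and}\quad M=K^2+3 .
\]

\begin{lemma}\label{lemma4}
There exists $\delta\in(0,1/4)$, depending only on $K$, such that
$\Phi_g(a,\delta r)<M$ whenever $g$ is admissible in $D(a,r)$.
\end{lemma}

\begin{proof}
Otherwise, for each $n\geq2$ there is a function $g$ admissible in $D(0,4n)$ with
$\Phi_g(0,1)\geq M$. Put $a_0=0$ and $\rho_0=1$. As long as this is possible, choose
$a_{j+1}$ and $\rho_{j+1}$ such that
\[
|a_{j+1}-a_j|\leq n\rho_j,\qquad 0<\rho_{j+1}\leq\tfrac12\rho_j,\qquad
\Phi_g(a_{j+1},\rho_{j+1})\geq M .
\]
Then $|a_j|\leq2n$ for all $j$.

This process terminates. Indeed, otherwise $a_j\to a$ for some $a$ with $|a|\leq 2n$,
and $\rho_j\to0$. If $a$ is not a zero of $g$, then $\rho_j/g(a_j+\rho_jz)\to0$
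uniformly in $D(0,2)$, so that $\Phi_g(a_j,\rho_j)\to0$. If $g(a)=0$, then
$g'(a_j+\rho_jz)\to g'(a)$ uniformly in $\D$, so that
$\limsup\Phi_g(a_j,\rho_j)\leq K^2$. Both conclusions contradict
$\Phi_g(a_j,\rho_j)\geq M$.

Let $(a_j,\rho_j)$ be the last pair and put $h_n(z)=g(a_j+\rho_jz)/\rho_j$. Then $h_n$
is admissible in $D(0,2n)$, and
\begin{equation}\label{window}
S(\D,h_n)\geq M,\qquad \Phi_{h_n}(b,\tfrac12)<M\quad\text{for }|b|\leq n .
\end{equation}
By~\eqref{prod} we have $S(D(b,\frac12),h_n)\leq4M$ for $|b|\leq n$. So
Lemma~\ref{lemma3} applies with $D=\C$.

In case $(a)$ the limit $h$ satisfies $S(\D,h)\geq M$. It is therefore neither
$\infty$ nor of the form $z-p$, and so it is admissible. Since
$S(D(0,r),h)=O(r^2)$, it has finite order. Now~\eqref{degree} gives $M\leq K+2$,
a contradiction.

In case $(b)$ we deduce from~\eqref{bubble} and~\eqref{window}, with $b=p$, that
$m+\frac12\leq M$. As $m$ and $M$ are integers, $m\leq M-1$. For a disk $U$ containing
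$\D$ and $p$ we then obtain
\[
M\leq S(U,h_n)\to m+S(U,z-p)<m+1\leq M,
\]
again a contradiction.
\end{proof}

Covering an annulus by a bounded number of disks, we deduce from Lemma~\ref{lemma4}
and~\eqref{prod} that if $g$ is admissible in $A(t/4,4t)$, then
\begin{equation}\label{ring}
S(A(t/2,2t),g/t)\leq C\quad\text{and}\quad S(A(t/2,2t),g(z)/z)\leq C .
\end{equation}

The last lemma is a standard fact about holomorphic maps of long cylinders. We include
the short proof. Distances on the sphere refer to the metric $|dw|/(1+|w|^2)$, and we
put $\eta=10^{-6}$.

\begin{lemma}\label{lemma5}
Let $0<t_1<t_2$ and let $G$ be meromorphic in $A(t_1/2,2t_2)$. Suppose that
$S(A(t/2,2t),G)\leq\eta$ for $t_1\leq t\leq t_2$. Then $S(A(t_1,t_2),G)\leq1$, and the
image of $\overline{A(t_1,t_2)}$ has diameter at most $1/10$.
\end{lemma}

\begin{proof}
Lemma~\ref{lemma1} gives $G^\#(z)\leq3\sqrt\eta/|z|$ for $t_1\leq|z|\leq t_2$. So the
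image of the circle $|z|=t$ lies in the closed spherical disk $B_t$ with center $G(t)$
and radius $10\sqrt\eta$. The complement of $B_{t_1}\cup B_t$ is connected. Hence all
values in this complement are taken the same number of times in $A(t_1,t)$. This
number is a locally constant function of $t$, and it vanishes for $t$ close to $t_1$.
Thus the image of $\overline{A(t_1,t_2)}$ lies in $B_{t_1}\cup B_{t_2}$. Being
connected, it has diameter at most $40\sqrt\eta<1/10$.

After a rotation of the sphere, which does not change $G^\#$, we have $|G|\leq1$ on
$\overline{A(t_1,t_2)}$. The integrand in~\eqref{green} is then at most $G^\#$, and so
$S(A(t_1,t_2),G)\leq6\sqrt\eta$.
\end{proof}

\section{Proof of Theorem~\ref{thm4}}\label{proofthm4}
It suffices to consider $r>0$, since we may let $r\to0$ afterwards. Suppose that the
theorem is false. Then there are functions $g_n$, admissible in $A(r_n,R_n)$, such that
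with
\[
G_n(z)=\frac{g_n(z)}{z}\quad\text{and}\quad S_n(s,t)=S(A(s,t),G_n)
\]
we have $S_n(4r_n,R_n/4)\to\infty$. By~\eqref{ring},
\begin{equation}\label{loglength}
S_n(s,t)\leq C\left(1+\log\frac ts\right)\quad\text{for }4r_n\leq s<t\leq R_n/4 .
\end{equation}
We shall find two circles on which the winding number of $g_n'-1$ is bounded, although
the area of $G_n$ between them tends to $\infty$. The argument principle will show that
this is impossible. We pass to subsequences without further mention.

Call a sequence $(t_n)$ \emph{interior} if $S_n(4r_n,t_n)\to\infty$ and
$S_n(t_n,R_n/4)\to\infty$. Then $t_n/r_n\to\infty$ and $R_n/t_n\to\infty$
by~\eqref{loglength}. In view of~\eqref{ring}, Lemma~\ref{lemma3} applies to the
functions $g_n(t_nz)/t_n$ in $\C\setminus\{0\}$. We call an interior sequence
\emph{good} if these functions converge, locally uniformly in $\C\setminus\{0\}$, to a
meromorphic function $h\not\equiv\infty$ with $h'\not\equiv1$.

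We claim that for each interior sequence $(t_n)$ there is a good sequence $(t_n^*)$
with
\begin{equation}\label{claim}
t_n^*\geq t_n\quad\text{and}\quad S_n(t_n,t_n^*)=O(1).
\end{equation}
Let $u_n$ be the smallest number $u\geq t_n$ with $S_n(u/2,2u)\geq\eta$. By
Lemma~\ref{lemma5} it exists for large $n$, and $S_n(t_n,u_n)\leq1$. So $(u_n)$ is
interior. If it is good, we are done.

Suppose that it is not good. Since $S_n(u_n/2,2u_n)\geq\eta$, the functions
$G_n(u_nz)$ cannot converge to a constant locally uniformly in $\C\setminus\{0\}$.
This excludes the limits $\infty$ and $z$ in case $(a)$ of Lemma~\ref{lemma3}. Hence
there exists $p\neq0$ such that
\begin{equation}\label{typeII}
G_n(u_nz)\to1-\frac pz\quad\text{locally uniformly in }\C\setminus\{0,p\}.
\end{equation}
Choose $\Lambda>1+4|p|$ so large that the function $1-p/z$ has distance less than
$1/10$ from $1$ on $\{z\colon|z|>\Lambda/2\}$, and has spherical area less than $\eta$
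there. The sequence $(\Lambda u_n)$ is interior. Let $v_n$ be the smallest number
$v\geq\Lambda u_n$ with $S_n(v/2,2v)\geq\eta$. As before, $(v_n)$ is interior and
$S_n(\Lambda u_n,v_n)\leq1$. Together with~\eqref{loglength} this gives
$S_n(t_n,v_n)=O(1)$.

By~\eqref{typeII} and the choice of $\Lambda$ we have $v_n/u_n\to\infty$. By
Lemma~\ref{lemma5}, for large $n$ all values of $G_n$ in $A(\Lambda u_n,v_n)$ have
distance at most $1/5$ from $1$. If $(v_n)$ were not good, the argument leading
to~\eqref{typeII} would give $G_n(v_nz)\to1-q/z$ in $\C\setminus\{0,q\}$ for some
$q\neq0$. Then $1-q/z$ would have distance at most $1/5$ from $1$ for all small
$z\neq0$, which is false. So $(v_n)$ is good, and the claim is proved.

Now choose $x_n<y_n$ such that $S_n(4r_n,x_n)$, $S_n(x_n,y_n)$ and $S_n(y_n,R_n/4)$ all
tend to $\infty$. Let $(x_n^*)$ and $(y_n^*)$ be the good sequences given by the claim.
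By~\eqref{claim} we have $x_n^*<y_n^*$ for large $n$, and
\begin{equation}\label{large}
S_n(x_n^*,y_n^*)\to\infty .
\end{equation}
Multiplying each of the two sequences by a constant, we can achieve that on the unit
circle the two limit functions have no poles and their derivatives do not take the
value $1$. By~\eqref{loglength} this does not affect~\eqref{large}.

The functions $g_n'(x_n^*z)-1$ and $g_n'(y_n^*z)-1$ now converge uniformly on the unit
circle to continuous functions without zeros. Their winding numbers are therefore
bounded. Since $g_n'-1$ has no zeros, the argument principle shows that the number of
poles of $g_n'$ in $A(x_n^*,y_n^*)$, counting multiplicities, is bounded. The same then
holds for $G_n$. The boundary integrals in~\eqref{green} for $G_n$ and
$U=A(x_n^*,y_n^*)$ are unchanged by rescaling the two circles, so they converge. Hence
$S_n(x_n^*,y_n^*)$ is bounded, contradicting~\eqref{large}.

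\section{Proof of Theorem~\ref{thm3}}\label{proofthm3}
We may assume that $g$ is not constant. Let $E$ consist of the origin, the $1$-points
of $g'$, and the zeros of $g$ at which $|g'|>K$. Then $E$ is closed and discrete, and
$g$ is admissible in $\C\setminus E$. Let $n(t)$ be the number of points of $E$ in
$D(0,t)$, and put $N(r)=\int_1^rn(t)\,dt/t$. For $r\geq1$ we have
\begin{equation}\label{NE}
\log r\leq N(r)\leq N_K\!\left(r,\frac1g\right)+\Nb\!\left(r,\frac1{g'-1}\right)+\log r .
\end{equation}

Let $d(z)$ be the distance from $z$ to $E$. For $e\in E$ let
$V_e=\{z\colon|z-e|=d(z)\}$. The sets $V_e$ are convex polygonal regions with disjoint
interiors, and they form a locally finite covering of $\C$. Define a measure $\mu$ by
\[
\mu(X)=\sum_{e\in E}S\!\left(X\cap V_e,\frac{g(z)}{z-e}\right).
\]
We first estimate $\mu$ in terms of $n$, and then $T(r,g)$ in terms of $\mu$.

\begin{lemma}\label{lemma6}
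If $0<t<s$, then
\[
\mu(D(0,t))\leq C\left(n(s)+\frac{s}{s-t}\right).
\]
\end{lemma}

\begin{proof}
Let $a\notin E$ and $\rho=\delta d(a)$, with $\delta$ from Lemma~\ref{lemma4}. For
$z\in D(a,\rho)\cap V_e$ we have $\frac34d(a)\leq|z-e|\leq\frac54d(a)$.
Lemma~\ref{lemma4} and~\eqref{prod}, applied with $\varphi(z)=\rho/(z-e)$, therefore
give
\begin{equation}\label{local}
\mu(D(a,\delta d(a)))\leq C .
\end{equation}

Let $Y$ be the set of all $z\in D(0,t)$ with $d(z)\geq(s-|z|)/32$. For $i\geq0$, the
part of $Y$ where $2^i(s-t)\leq s-|z|<2^{i+1}(s-t)$ can be covered by at most
$C2^{-i}s/(s-t)$ disks $D(a,\delta d(a))$ with $a\in Y$. Hence $\mu(Y)\leq Cs/(s-t)$.
It remains to show that $Y'=D(0,t)\setminus(Y\cup E)$ satisfies $\mu(Y')\leq Cn(s)$.

We use the familiar hierarchy of nets in the finite set $E'=E\cap D(0,s)$. For large
negative $j\in\Z$ put $E_j=E'$. Inductively, let $E_j$ be a maximal subset of $E_{j-1}$
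whose points have mutual distances at least $2^j$. Then each point of $E'$ has distance
less than $2^{j+1}$ from $E_j$. By a \emph{pair} we mean $(e,j)$ with $e\in E_j$ and
$D(e,2^{j+6})\subset D(0,s)$. For each $e\in E'$ there is an integer $j_e$ such that
$(e,j)$ is a pair precisely if $j\leq j_e$. For a pair $(e,j)$ put
\[
X(e,j)=\left\{z\colon 2^{j+2}\leq d(z)\leq|z-e|<2^{j+4}\right\}.
\]
By~\eqref{local} we have $\mu(X(e,j))\leq C$.

These sets cover $Y'$. Indeed, given $z\in Y'$, choose $j$ with
$2^{j+2}\leq d(z)<2^{j+3}$. The points of $E$ nearest to $z$ lie in $E'$, so there is
$e\in E_j$ with $|z-e|<2^{j+3}+2^{j+1}$. Since $2^{j+7}\leq32d(z)<s-|z|$, we have
$D(e,2^{j+6})\subset D(z,2^{j+7})\subset D(0,s)$. Thus $(e,j)$ is a pair and
$z\in X(e,j)$.

Call a pair $(e,j)$ \emph{crowded} if there is $w\in E$ with
$2^j\leq|w-e|<2^{j+6}$. In this case $w\in E'$, so there is $w'\in E_{j-2}$ with
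$|w'-w|<2^{j-1}$. Then $0<|w'-e|<2^{j+7}$, and hence $e$ and $w'$ are not both in
$E_{j+7}$. So some point of $E_{j-2}\setminus E_{j+7}$ has distance less than
$2^{j+7}$ from $e$. A given point of $E'$ belongs to $E_{j-2}\setminus E_{j+7}$ for at
most nine values of $j$. For each such $j$, at most $C$ points of $E_j$ lie within
distance $2^{j+7}$ of it. We conclude that there are at most $Cn(s)$ crowded pairs.
Their total contribution to $\mu(Y')$ is at most $Cn(s)$.

For fixed $e$, the indices $j$ of the pairs $(e,j)$ which are not crowded form maximal
intervals of integers. Each of these intervals is either unbounded below or preceded by
the index of a crowded pair. So, over all $e\in E'$, there are at most $Cn(s)$
intervals. It suffices to show that each of them contributes at most $C$.

Consider such an interval with endpoints $j_1\leq j_2$, where possibly $j_1=-\infty$.
Put $r=2^{j_1}$ and $R=2^{j_2+6}$. Then $g(e+z)$ is admissible in $A(r,R)$, and the
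sets $X(e,j)$ with $j_1\leq j\leq j_2$ lie in
$W=\{z\colon 4r\leq|z-e|<R/4\}$. By Theorem~\ref{thm4},
\[
S\!\left(W,\frac{g(z)}{z-e}\right)\leq C .
\]
If $z\in W\cap V_{e'}$, then $|e'-e|\leq2|z-e|<R$ and thus $|e'-e|\leq r$.
Applying~\eqref{prod} with $\varphi(z)=(z-e)/(z-e')$ we obtain
\[
\left(\frac{g(z)}{z-e'}\right)^{\!\#}\leq
\frac43\left(\frac{g(z)}{z-e}\right)^{\!\#}+\frac{r}{|z-e|^2}
\quad\text{for }z\in W\cap V_{e'} .
\]
The square of the last term has integral at most $\pi$ over $W$. Hence $\mu(W)\leq C$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm3}]
Write $g=g_1/g_0$ with entire functions $g_0$ and $g_1$ without common zeros, and put
\[
u=\log\sqrt{d^2|g_0|^2+|g_1|^2},\qquad
u_e=\log\sqrt{|z-e|^2|g_0|^2+|g_1|^2}.
\]
Then $u=\min_{e\in E}u_e$, and $u=u_e$ on $V_e$. The measure $\Delta u_e/(2\pi)$ equals
$S(\,\cdot\,,g(z)/(z-e))$, plus a unit mass at $e$ if $g(e)=0$. Near an edge between
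two of the regions $V_e$, the function $u$ is the minimum of two smooth functions, so
the edge carries a non-positive part of $\Delta u$. The vertices carry no mass, since
$u$ is Lipschitz continuous near them. Thus $\Delta u/(2\pi)$ is at most the sum of
$\mu$ and the counting measure of $E$. Jensen's formula yields
\[
\frac1{2\pi}\int_0^{2\pi}u(re^{i\theta})\,d\theta
\leq\int_1^r\mu(D(0,t))\frac{dt}t+N(r)+O(1).
\]
Here and below the term $O(1)$ may depend on $g$. The mean of
$\log\sqrt{|g_0|^2+|g_1|^2}$ over the circle $|z|=r$ is $T(r,g)+O(1)$, and this
function is at most $u+\log^+(1/d)$. Hence
\begin{equation}\label{jensen}
T(r,g)\leq\int_1^r\mu(D(0,t))\frac{dt}t+N(r)
+\frac1{2\pi}\int_0^{2\pi}\log^+\frac1{d(re^{i\theta})}\,d\theta+O(1).
\end{equation}

Let $2\leq r<R$. We apply Lemma~\ref{lemma6} with
$s=s(t)=\min\{2t,(t+R)/2\}$. Then $dt/t\leq4\,ds/s$. Moreover, $s/(s-t)=2$ for
$t\leq R/3$, while $s/(s-t)\leq2R/(R-t)$ for $t\geq R/3$. Since $\log r\leq N(R)$ we
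obtain
\begin{equation}\label{first}
\int_1^r\mu(D(0,t))\frac{dt}t\leq C\left(N(R)+\log\frac R{R-r}\right).
\end{equation}

To estimate the other integral in~\eqref{jensen}, let $\sigma=(r+R)/2$. For $|z|=r$ we
have
\[
d(z)^{-1/2}\leq(\sigma-r)^{-1/2}+\sum_{e\in E\cap D(0,\sigma)}|z-e|^{-1/2},
\]
and the mean of each term of the sum over this circle is bounded by an absolute
constant. Also, $n(\sigma)\leq N(R)/\log(R/\sigma)\leq2RN(R)/(R-r)$. The concavity of
the logarithm now gives
\begin{equation}\label{second}
\begin{aligned}
\frac1{2\pi}\int_0^{2\pi}\log^+\frac1{d(re^{i\theta})}\,d\theta
&\leq2\log\left(1+(\sigma-r)^{-1/2}+Cn(\sigma)\right)\\
&\leq C\left(N(R)+\log\frac R{R-r}\right).
\end{aligned}
\end{equation}
Combining \eqref{jensen}, \eqref{first} and \eqref{second}, we find that
\begin{equation}\label{final}
T(r,g)\leq C\left(N(R)+\log\frac R{R-r}\right)+O(1)\quad\text{for }2\leq r<R .
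\end{equation}

As $N(r)\geq\log r$, the term $O(1)$ can be absorbed for large $r$. Taking $R=2r$ and
using~\eqref{NE}, we obtain the last statement of the theorem. By Borel's
lemma~\cite[Lemma~2.4]{Hayman1964}, the choice $R=r+1/N(r)$ gives $N(R)\leq2N(r)$ for
all $r$ outside a set of finite measure. For this choice and large $r$ we also have
\[
\log\frac R{R-r}=\log(1+rN(r))\leq CN(r).
\]
Now \eqref{main3} follows from \eqref{final} and~\eqref{NE}.
\end{proof}

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{proofthm12}
Let $f$ be as in Theorem~\ref{thm1} and put $g=f/f'$. Then
\[
T(r,g)=T\!\left(r,\frac{f'}{f}\right)+O(1)\quad\text{and}\quad
g'=1-\frac{ff''}{(f')^2}\not\equiv1 .
\]
The zeros of $g$ are the zeros and poles of $f$. We have $g'=1/m$ at a zero of $f$ of
multiplicity $m$, and $g'=-1/m$ at a pole of multiplicity $m$. Hence $N_1(r,1/g)=0$,
where $N_1$ denotes the function $N_K$ with $K=1$. Moreover, a $1$-point of $g'$ is not
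a pole of $f$, so it is a zero of $f$ or of $f''$. Theorem~\ref{thm3} with $K=1$ now
gives~\eqref{main1}.

The same argument applies to $g=f/((1-a)f')$ for any $a\in\C\setminus\{1\}$, with
$K=1/|1-a|$. It shows that if $f$ is not constant and $Q=ff''/(f')^2\not\equiv a$, then
\[
T\!\left(r,\frac{f'}{f}\right)\leq C_a\left(\Nb\!\left(r,\frac1{Q-a}\right)+\log r\right)
\]
outside a set of finite measure, where $C_a$ depends only on $a$. The value $a=1$ has
to be excluded, since $Q(z)=1+e^{-z}$ for $f(z)=\exp(e^z)$.

To prove Theorem~\ref{thm2} we may assume that $f$ is not constant. Put $g=f^2/2$. Then
$T(r,g)=2T(r,f)+O(1)$ and $g'=ff'$. All zeros of $g$ are multiple, so $g'\not\equiv1$
and no zero is counted by $N_K(r,1/g)$. The conclusion follows from Theorem~\ref{thm3}
with $K=1$.

\end{document}
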